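\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\sln}{\operatorname{sl}_n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prm}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Images of bounded codimension]{Multilinear polynomials on matrices have images of bounded codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a multilinear polynomial that takes a non-scalar value on
$M_n(K)$, where $K$ is an infinite field whose characteristic does not
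divide $n$. Kanel-Belov, Malev and Rowen showed that the image of $p$ has
dimension at least $n^2-n+2$ for $n\ge4$, and at least $n^2-n+3$ for
$n\ge5$. We prove that the dimension is at least $n^2-C$, where $C$ is an
absolute constant, independent of $n$, $p$ and $K$. The L'vov--Kaplansky
conjecture predicts $C=1$. We also prove the explicit bound $n^2-2n/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field. Given $p\in K\langle x_1,\dots,x_m\rangle$, put
$$\Image p=\{p(a_1,\dots,a_m): a_1,\dots,a_m\in M_n(K)\},$$
and let $\dim\Image p$ be the dimension of the Zariski closure of this set.
We say that $p$ is \textbf{non-central} if $\Image p$ contains a non-scalar
matrix, so that $p$ is neither a polynomial identity nor a central polynomial
of $M_n(K)$. The following is known as the L'vov--Kaplansky conjecture.

\begin{conjecture}\label{LK}
The image of a non-central multilinear polynomial is $\sln(K)$ or $M_n(K)$.
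\end{conjecture}

Over $\mathbb C$ this is known for $n=2$ \cite{BMR1}, for polynomials of
degree at most three \cite{DK,V1}, and, by a recent theorem of Vitas
\cite{V2}, when $n$ is large in terms of the degree of $p$. There are partial
results for $n=3$ in \cite{BMR2}, and surveys in \cite{BM,BMRY}.

Much less is known when $p$ is unrestricted. The conjecture implies that
$\dim\Image p\ge n^2-1$. The main theorem of Kanel-Belov, Malev and Rowen in
\cite{BMR3} is that $\dim\Image p\ge n^2-n+2$ for $n\ge4$, which excludes
multilinear power-central polynomials. They also obtain $n^2-n+3$ when
$n\ge5$ and $\Char K\nmid n$. We know of no better published bound valid for
all $p$. A general conjugacy class already has dimension $n^2-n$, so these
results say that two, respectively three, of the $n$ eigenvalues of $p$ vary
independently. We show that all but boundedly many of them do.

\bigskip
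{\bf Theorem \ref{main}.}
There is an absolute constant $C$ such that, for every $n$ and every infinite
field $K$ with $\Char K\nmid n$, every non-central multilinear polynomial $p$
on $M_n(K)$ satisfies
$$\dim\Image p\ge n^2-C.$$

Nothing is assumed about the degree or the coefficients of $p$, about its
values on smaller matrices, or about the factorization of $n$. Multilinearity
cannot be weakened to homogeneity: for $n$ twice an odd number there are
non-central homogeneous polynomials with central square \cite{BMR3}, and
their images have dimension at most $n^2/2+1$.

We do not reach the conjectured value $C=1$, and we do not compute $C$, which
comes from a compactness argument. We therefore prove first the explicit
bound $\dim\Image p\ge n^2-2n/3$ (Theorem~\ref{explicit}), which improves on
\cite{BMR3} for every $n\ge10$.

The method is to perturb a value of $p$ whose eigenvalues are the $n$-th roots
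of unity. Such values were found in \cite{BMR3}. We perturb along the basis of
Weyl matrices, which was applied to Conjecture~\ref{LK} in \cite{DK,V2}. One
direction of perturbation may act on another as an infinitesimal conjugation,
but two directions can rarely do so to each other (Lemma~\ref{mutual}). On the
other hand, many relations among the eigenvalues force this to happen often
(Proposition~\ref{four} and Lemma~\ref{hessian}). A counting argument shows
that the two constraints are incompatible.

\section{Considerations arising from the Weyl basis}

Since $M_n(K)$ is Zariski dense in $M_n(\overline K)$, we may assume that $K$
is algebraically closed. Throughout, $\Char K\nmid n$, $n\ge5$, and $p$ is
multilinear and non-central.

Fix a primitive $n$-th root of unity $\eps$. Let
$A=\diag\{1,\eps,\dots,\eps^{n-1}\}$, and let $P$ be the cyclic permutation
matrix with $AP=\eps PA$. Put $G=(\ZZ/n\ZZ)^2$ and $u_{(i,j)}=A^iP^j$. The
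$u_a$, $a\in G$, form a basis of $M_n(K)$, and
$$u_au_b=\omega(a,b)\,u_bu_a\in K^\times u_{a+b},\qquad
\text{where }\omega\bigl((i,j),(k,l)\bigr)=\eps^{il-jk}.$$
Put $g=(1,0)$, so that $u_g=A$, and let
$$\chi(a)=\omega(g,a),\qquad E=\ker\chi=\ZZ g.$$
Thus $Au_a=\chi(a)u_aA$. The matrix $u_a$ is diagonal for $a\in E$, and has
zero diagonal otherwise. We call the elements of $G\setminus E$
\textbf{directions}, and take a commuting indeterminate $z_a$ for each
direction $a$.

\begin{lemma}\label{family}
There is a matrix polynomial
$$Y=\sum_{S\subseteq G\setminus E}Y_S\prod_{a\in S}z_a,$$
all of whose specializations over $K$ lie in $\Image p$, such that
$$Y_\emptyset=A,\qquad Y_{\{a\}}=u_aA,\qquad Y_S\in Ku_{\Sigma S}A,$$
where $\Sigma S$ is the sum of the elements of $S$.
\end{lemma}

\begin{proof}
Multilinearity gives
\begin{equation}\label{der}
[h,p(x_1,\dots,x_m)]=\sum_{i=1}^m p(x_1,\dots,[h,x_i],\dots,x_m).
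\end{equation}
So the span of $\Image p$ meets the simple Lie algebra $\sln(K)$ in a nonzero
ideal, and hence contains $A$. This span is also spanned by the values of $p$
on basis elements, each of which is a multiple of some $u_a$. Therefore
$p(x_1,\dots,x_m)=A$ for suitable $x_i\in Ku_{c_i}$, with $\sum c_i=g$.

Let $a$ be a direction. For $h=u_a$ the left side of \eqref{der} is nonzero,
so some summand on the right is nonzero, say the one with index $i(a)$. Thus
there is $x^{(a)}\in Ku_{c_{i(a)}+a}$ such that replacing $x_{i(a)}$ by
$x^{(a)}$ gives the value $u_aA$. Let $Y$ be the value of $p$ on the matrices
$x_i+\sum_{i(a)=i}z_ax^{(a)}$.
\end{proof}

Fix such a $Y$, and let $K[[z]]$ be the ring of power series in the $z_a$.
By Hensel's lemma there is a unique diagonal matrix $\Lambda$ over $K[[z]]$
with constant term $A$ and with the same characteristic polynomial as $Y$.
Write
$$\Lambda=\sum_{e\in E}\lambda_e\,u_eA,\qquad \lambda_e\in K[[z]].$$
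Then $\lambda_0$ has constant term $1$, and the other $\lambda_e$ have
constant term $0$. We grade $K[[z]]$ by $G$, giving $z_a$ the
\textbf{weight} $a$.

\begin{lemma}\label{lambda}
The series $\lambda_e$ is homogeneous of weight $e$, and
\begin{align*}
\dim\Image p&\ge n^2-n+1+\trdeg_KK(\lambda_e/\lambda_0: e\in E)\\
&\ge n^2-n+\trdeg_KK(\lambda_e: e\in E).
\end{align*}
\end{lemma}

\begin{proof}
For $c\in G$ let $\sigma_c$ be the automorphism $z_a\mapsto\omega(c,a)z_a$.
Then $\sigma_c(Y)=\omega(c,g)^{-1}u_cYu_c^{-1}$. By uniqueness the same
formula holds for $\Lambda$, so $\sigma_c(\lambda_e)=\omega(c,e)\lambda_e$.
Since $\omega$ is nondegenerate, $\lambda_e$ has weight $e$.

The closure $V$ of $\Image p$ is an irreducible cone, stable under
conjugation, and contains $A$. Let $\pi:V\to K^n$ send a matrix to its
characteristic polynomial. The general fiber of $\pi$ is the conjugacy class
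of a matrix with distinct eigenvalues, so $\dim V=n^2-n+\dim\pi(V)$. If $w$ is
a new indeterminate, every polynomial vanishing on $\pi(V)$ vanishes at
$\pi(wY)$. So $\dim\pi(V)$ is at least the transcendence degree of the field
generated by the eigenvalues of $wY$, which is $K(w\lambda_e:e\in E)$.
\end{proof}

\begin{rem}\label{diagpart}
We shall compute $\Lambda$ modulo various proper ideals of $K[[z]]$. Suppose
that, over the quotient ring, $Y$ is conjugate to a matrix with constant term
$A$ whose off-diagonal entries lie in an ideal of square zero. That matrix has
the same characteristic polynomial as its diagonal part. By uniqueness in
Hensel's lemma, this diagonal part is $\Lambda$.
\end{rem}

For a direction $a$ put $h_a=u_a/(1-\chi(a))$, so that $Y_{\{a\}}=[h_a,A]$.

\begin{defn}
For distinct directions $a,b$, write $a\succ b$ if
$Y_{\{a,b\}}=[h_a,Y_{\{b\}}]$.
\end{defn}

In other words, $a\succ b$ when $z_a$ moves the whole line $A+z_bY_{\{b\}}$ by
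the infinitesimal conjugation $h_a$. Writing $Y_{\{a,b\}}=\kappa\,u_bu_aA$, we
have
\begin{equation}\label{kappa}
a\succ b\iff \kappa=\frac{\chi(a)-\omega(a,b)}{\chi(a)-1}.
\end{equation}

\begin{lemma}\label{mutual}
If $a\succ b$ and $b\succ a$, then $\omega(a,b)=1$ or $\chi(a+b)=1$.
\end{lemma}

\begin{proof}
We have $[h_a,[h_b,A]]=[h_b,[h_a,A]]$, so $[[h_a,h_b],A]=0$ by the Jacobi
identity.
\end{proof}

The next lemma is a form of the classical $q$-binomial theorem.

\begin{lemma}\label{qbin}
Let $Q,\Theta,\kappa$ lie in a field, let $k\ge1$, and suppose that $Q^j\ne1$
for $1\le j\le k$. Define $\Gamma(x)$ modulo $x^{k+1}$ by $\Gamma(0)=1$ and
$(1+x)\Gamma(Qx)=\Gamma(x)$. Then the coefficient of $x^k$ in
$(1+\kappa x)\Gamma(Q\Theta x)/\Gamma(x)$ is
$$\Bigl(\kappa-\frac{1-Q^k\Theta}{1-Q^k}\Bigr)
\prod_{j=1}^{k-1}\frac{Q^j\Theta-1}{1-Q^j}.$$
\end{lemma}

\begin{proof}
The series $T(x)=\Gamma(Q\Theta x)/\Gamma(x)=\sum T_jx^j$ satisfies
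$(1+x)T(x)=(1+Q\Theta x)T(Qx)$. Hence $(1-Q^j)T_j=(Q^j\Theta-1)T_{j-1}$. The
coefficient in question is $T_k+\kappa T_{k-1}$.
\end{proof}

\section{Two directions: an explicit estimate}

Since $Y$ has degree at most one in each variable, two directions involve
only one unknown coefficient. It can cancel one term of $\Lambda$, but in
general not two.

\begin{lemma}\label{two}
Let $b=(0,1)$ and $a=b+\nu g$, where none of $\nu$, $\nu+1$, $2\nu+1$ is
divisible by $n$. Then $z_az_{-b}$ occurs in $\lambda_{\nu g}$, or
$z_a^2z_{-b}^2$ occurs in $\lambda_{2\nu g}$.
\end{lemma}

\begin{proof}
Put $s=z_a$ and $t=z_{-b}$, and set the other variables to zero. Modulo
$(s^2,t^2)$, conjugation by $(1+sh_a)(1+th_{-b})$ takes $Y$ to the diagonal
matrix
$$A+st\bigl(Y_{\{a,-b\}}-[h_a,Y_{\{-b\}}]\bigr).$$
Assume that $st$ does not occur in $\lambda_{\nu g}$. Then $a\succ-b$, so
$Y=B+s[h_a,B]$, where $B=(1+x)A$ and $x=tu_{-b}$. Hence
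$$Y(1+sh_a)=(1+sh_a)B+s^2[h_a,B]h_a.$$
Now work modulo $(s^3,t^3)$, and put $\theta=\omega(a,-b)=\eps^{-\nu}$. By
\eqref{kappa}, $Y$ is conjugate to
$$B+s^2[h_a,B]h_a=\bigl(1+x+cs^2(1+\kappa x)u_a^2\bigr)A,
\qquad c=\frac{\eps}{1-\eps},\quad\kappa=\frac{\eps-\theta}{\eps-1}.$$
Take $Q=\eps^{-1}$ and $\Theta=\theta^2$ in Lemma~\ref{qbin}, so that
$Ax=QxA$ and $u_a^2x=\Theta xu_a^2$. Conjugation by $\Gamma(x)$ gives
$(1+cs^2\eta(x)u_a^2)A$, where
$\eta(x)=(1+\kappa x)\Gamma(Q\Theta x)/\Gamma(x)$. Only the term of $\eta$ of
degree two contributes to the diagonal, and its coefficient is
$$\frac{(\eps-\theta)(1-\theta)(\theta^2-\eps)}{(\eps^2-1)(\eps-1)}\ne0.$$
Now apply Remark~\ref{diagpart}.
\end{proof}

\begin{theorem}\label{explicit}
If $n\ge5$ and $\Char K\nmid n$, then every non-central multilinear polynomial
$p$ on $M_n(K)$ satisfies $\dim\Image p\ge n^2-2n/3$.
\end{theorem}

\begin{proof}
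With $b=(0,1)$, put $s_\nu=z_{b+\nu g}$ and $t=z_{-b}$. Lemma~\ref{two} applies
to the $n-3$ integers in the intervals
$$I_1=\{\nu:1\le\nu\le n/2-1\},\qquad I_2=\{\nu:n/2<\nu\le n-2\}.$$
Let $J_0$ consist of those for which $s_\nu t$ occurs in $\lambda_{\nu g}$,
and put $J_i=I_i\setminus J_0$ for $i=1,2$. One of these three sets, say $J$,
has at least $n/3-1$ elements. Set all variables to zero except $t$ and the
$s_\nu$ with $\nu\in J$. Since $n\ge5$, the monomials of degree at most four
with weight in $E$ are $1$, $s_\nu t$ and $s_\nu s_{\nu'}t^2$.

Order the monomials $t^k\prod s_\nu^{k_\nu}$ by total degree, then by
$\sum k_\nu\nu^2$, then lexicographically. Let $\nu\in J$. If $J=J_0$, the
least monomial of $\lambda_{\nu g}/\lambda_0$ is $s_\nu t$. Otherwise
$\lambda_{2\nu g}$ has no term of degree less than four. Its terms of degree
four are multiples of $s_{\nu'}s_{\nu''}t^2$ with $\nu'+\nu''\equiv2\nu$
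modulo $n$. This congruence is an equality, because $I_i$ has length less than
$n/2$. By convexity of $\nu^2$ and Lemma~\ref{two}, the least monomial of
$\lambda_{2\nu g}/\lambda_0$ is $s_\nu^2t^2$.

In either case, $|J|$ of the series $\lambda_e/\lambda_0$ have multiplicatively
independent least monomials, and so are algebraically independent. They were
then independent before the specialization as well. Lemma~\ref{lambda} gives
$\dim\Image p\ge n^2-n+1+|J|$.
\end{proof}

\section{Four directions}

We next compute a mixed second derivative of $\lambda_e$ along two opposite
directions, and determine what its vanishing means. The answer is a universal
expression in the commutation factors, which we first study over an arbitrary
field $L$. In this section
$$(d,l)\in\{(1,0),\ (1,1),\ (2,0)\}.$$

\begin{defn}\label{data}
A \textbf{datum of level $N$} consists of elements
$q,\tau,\gamma,\theta,\delta\in L^\times$ satisfying
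\begin{equation}\label{nonres}
q^i\ne1\quad(1\le i\le2N+1),\qquad \gamma q^i\ne1\quad(|i|\le2N+1),
\end{equation}
together with polynomials $F,Z,Z',Z''\in L[x,y]$, of degree at most one in each
variable, such that
$$F=1+x+y+\phi xy,\qquad Z(x,0)=1+\kappa x,\qquad Z'(0,y)=1+\kappa'y.$$
These polynomials have eleven free coefficients, including $\phi$, $\kappa$ and
$\kappa'$. We put $\gamma'=q^{-l}/\gamma$ and $\theta'=\tau/\theta$.
\end{defn}

Given a datum, work in $L[x,y]/(x^{N+1},y^{2N+1})$, graded by $\deg x=d$ and
$\deg y=-1$. Write $f_i$ for the component of $f$ of degree $i$ (so
$|i|\le2N$), and $f^{(c)}=\sum c^if_i$ for $c\in L^\times$. There are unique
elements $\Gamma,\rho$ such that
\begin{equation}\label{gauge}
F\,\Gamma^{(q)}=\rho\,\Gamma,\qquad \Gamma_0=1,\qquad\rho=\rho_0.
\end{equation}
Indeed, both have constant term $1$, and their other coefficients are found by
induction on $i+j$. The equation for $x^iy^j$ determines the coefficient in
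$\rho$ when $di=j$. Otherwise it determines the coefficient in $\Gamma$, after
division by $1-q^{di-j}$. Put
$$\eta=\frac{Z\,\Gamma^{(q\theta)}}{\rho\,\Gamma},\qquad
\eta'=\frac{Z'\,\Gamma^{(q\theta')}}{\rho\,\Gamma},\qquad
\eta''=\frac{Z''\,\Gamma^{(q\tau)}}{\rho\,\Gamma},$$
and
\begin{equation}\label{mu}
\mu=\eta''_l+\sum_i\eta_i\,\eta'_{l-i}\,\theta^{\,l-i}\,
\frac{\delta\tau^i\gamma q^i-1}{1-\gamma q^i}.
\end{equation}
Lowering the level simply truncates these elements. Finally put
$$\Delta=\Bigl(\kappa-\frac{\gamma-\theta^d}{\gamma-1}\Bigr)
\Bigl(\kappa'-\frac{\gamma'-1/\theta'}{\gamma'-1}\Bigr).$$

\begin{lemma}\label{generic}
There is an absolute constant $N\ge1$ with the following property, for each of
the three pairs $(d,l)$. Let $L$ be a field, and let $q,\tau\in L^\times$ with
$q^i\ne1$ for $1\le i\le2N+1$. Then:
\begin{itemize}
\item[$(S_N)$] There is a nonzero polynomial $\Psi$ over $L$ in three
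variables, of degree at most $N$, such that every datum of level $N$ with
these $q,\tau$, with $\Psi(\gamma,\theta,\delta)\ne0$ and with $\mu=0$ has
$\Delta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
First fix $L,q,\tau$ with $q$ of infinite order. We show that $(S_N)$ holds for
some $N$. Regard $\gamma,\theta,\delta$ as indeterminates, and put
$L_1=L(\gamma,\theta,\delta)$. For $k\ge2$ let $k'=dk-l$, and let $c_k$ be the
coefficient of $x^ky^{k'}$ in $\mu$, computed at any level $\ge k$. It is a
polynomial over $L_1$ in the eleven free coefficients.

We claim that $\Delta$ vanishes at every common zero of the $c_k$ over
$\overline{L_1}$. Suppose not, and take such a zero with $\Delta\ne0$, with
coordinates in a finite extension $L_2$ of $L_1$. The polynomials
$1-\gamma q^i$, $i\in\ZZ$, are pairwise non-associate primes of
$L[\gamma,\theta,\delta]$. Let $v_k$ be an extension to $L_2$ of the valuation
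defined by $1-\gamma q^{dk}$. A given nonzero element of $L_2$ is a unit for
all but finitely many $v_k$. So we can choose $k$ for which the eleven
coefficients are $v_k$-integral and both factors of $\Delta$ are units.

All coefficients of $\eta,\eta',\eta''$ are then integral. Hence each summand
of \eqref{mu} with $i\ne dk$ makes an integral contribution to $c_k$, and so
does $\eta''_l$. The only monomial of degree $dk$ dividing $x^ky^{k'}$ is
$x^k$, so the remaining contribution is
\begin{equation}\label{pole}
\alpha\,\alpha'\,\theta^{-k'}\,
\frac{\delta\tau^{dk}\gamma q^{dk}-1}{1-\gamma q^{dk}},
\end{equation}
where $\alpha$ is the coefficient of $x^k$ in $\eta$, and $\alpha'$ is that of
$y^{k'}$ in $\eta'$.

Modulo $x$ or modulo $y$ we have $\rho=1$. Thus Lemma~\ref{qbin} computes
$\alpha$, with $(Q,\Theta)=(q^d,\theta^d)$, and $\alpha'$, with
$(Q,\Theta)=(1/q,1/\theta')$. In both cases the product over $j$ is a nonzero
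element of $L(\theta)$, hence a unit. In the residue field of $v_k$ we have
$q^{dk}=1/\gamma$ and $q^{-k'}=1/\gamma'$. So the other factors of $\alpha$ and
$\alpha'$ are congruent to the two factors of $\Delta$, and are units too. The
numerator in \eqref{pole} is a unit because $\delta$ is an indeterminate.
Therefore $v_k(c_k)<0$, contrary to $c_k=0$. This proves the claim.

By the Nullstellensatz, a power of $\Delta$ lies in the ideal generated over
$L_1$ by finitely many $c_k$. Clearing denominators, we get an identity
$\Psi\Delta^j=\sum_{k\le N}f_kc_k$, where
$0\ne\Psi\in L[\gamma,\theta,\delta]$ and the $f_k$ are polynomials over $L$ in
$\gamma,\theta,\delta$ and the eleven coefficients. Increase $N$ so that
$N\ge\deg\Psi$. By \eqref{nonres}, the identity can be specialized to any datum
of level $N$, which gives $(S_N)$.

It remains to make $N$ uniform. For fixed $N$, the assertion ``$q^i\ne1$ for
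$1\le i\le2N+1$, and $(S_N)$ holds'' is a first-order sentence $S'_N$ in the
language of rings with constants $q,\tau$. Indeed, $\Psi$ and the datum have
boundedly many coefficients, and $\Delta$ and the coefficients of $\mu$ are
fixed rational expressions in the datum. We have shown that the field axioms,
together with $q\tau\ne0$, all the inequations $q^i\ne1$, and the negations of
all the $S'_N$, have no model. By the compactness theorem, a finite subset has
no model. So there is $N$ such that, in any field, the conditions $q\tau\ne0$
and $q^i\ne1$ for $1\le i\le2N+1$ imply $(S_{N'})$ for some $N'\le N$. By
truncation, $(S_{N'})$ implies $(S_N)$. For the same reason, one $N$ serves
for all three pairs $(d,l)$.
\end{proof}

We fix this $N$ from now on, and write $\partial_a=\partial/\partial z_a$.

\begin{prop}\label{four}
Let $a,b\in G$ and $e\in E$, and put $a'=e-a-lb$ and
$$q=\chi(b),\quad\tau=\omega(e,b),\quad\gamma=\chi(a),\quad
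\theta=\omega(a,b),\quad\delta=\omega(e,a).$$
Assume \eqref{nonres}, $a\ne a'$, and $\Psi(\gamma,\theta,\delta)\ne0$, where
$\Psi$ is given by Lemma~\ref{generic} for $q,\tau$ and $(d,l)$. Suppose that
$\partial_a\partial_{a'}\lambda_e$ contains no monomial $z_{db}^iz_{-b}^j$ with
$i+j\le3N$. Then
$$a\succ db\qquad\text{or}\qquad a'\succ-b.$$
\end{prop}

\begin{proof}
The assumptions make $a,a',db,-b$ four distinct directions. Put $t=z_a$ and
$t'=z_{a'}$, and work modulo $t^2$, $t'^2$, $z_{db}^{N+1}$, $z_{-b}^{2N+1}$ and
the variables of all other directions. The matrices $x=z_{db}u_{db}$ and
$y=z_{-b}u_{-b}$ generate a copy of $K[x,y]/(x^{N+1},y^{2N+1})$, whose elements
of degree zero are scalar matrices. For $f$ in this ring, and for $U=u_a$ and
$U'=u_{a'}$, we have
\begin{gather*}
Af=f^{(q)}A,\qquad Uf=f^{(\theta)}U,\qquad U'f=f^{(\theta')}U',\\
AU=\gamma UA,\qquad AU'=\gamma'U'A,\qquad U'U=\delta\theta^l\,UU'.
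\end{gather*}
By Lemma~\ref{family},
$$Y=(F+tZU+t'Z'U'+tt'Z''UU')A,$$
with $F,Z,Z',Z''$ as in Definition~\ref{data}. By \eqref{kappa}, the desired
conclusion is that $\Delta=0$. So it suffices to prove that $\mu=0$.

Equation \eqref{gauge} gives $\Gamma^{-1}Y\Gamma=\rho Y_1$, where
$$Y_1=(1+t\eta U+t'\eta'U'+tt'\eta''UU')A.$$
Put $B=\sum_i\eta_i/(1-\gamma q^i)$ and $B'=\sum_i\eta'_i/(1-\gamma'q^i)$, so
that $\eta+\gamma B^{(q)}=B$ and $\eta'+\gamma'B'^{(q)}=B'$. For
$W=1+tBU+t'B'U'$, multiplying out gives
$$Y_1W=W(1+tt'JUU')A,\qquad
J=\eta''+\gamma'\eta B'^{(q\theta)}+\delta\theta^l\gamma\,\eta'B^{(q\theta')}.$$
Since $\gamma'q^{l-i}=(\gamma q^i)^{-1}$ and $\theta\theta'=\tau$, the component
$J_l$ is exactly \eqref{mu}. The matrix $J_lUU'$ is diagonal, while $J_iUU'$
has zero diagonal for $i\ne l$, because $q^{i-l}\ne1$. By
Remark~\ref{diagpart},
$$\Lambda=\rho\,(1+tt'\mu\,UU')A.$$
Here $\rho\mu\,UU'$ is a multiple of $u_e$. The hypothesis on $\lambda_e$
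therefore gives $\rho\mu=0$, and $\rho$ is invertible.
\end{proof}

\section{Images of bounded codimension}

An algebraic relation among the $\lambda_e$ supplies the vanishing required in
Proposition~\ref{four}. The starting point is the standard observation that
differentiating a relation twice produces a combination of Hessians of small
rank.

\begin{lemma}\label{hessian}
Suppose that the $\lambda_e$, for $e$ in a subset $E_0\subseteq E$, are
algebraically dependent over $K$. Let $b\in G$ be such that $\chi(b)$ has
order $r>6N+1$. Then there are $e_b\in E_0$ and a set $X_b\subseteq G$, with
$|X_b|\le(12N+1)n^2/r$, having the following property. If $a\notin X_b$,
$l\in\{0,1\}$, and both $a$ and $a'=e_b-a-lb$ are directions, then
$\partial_a\partial_{a'}\lambda_{e_b}$ contains no monomial in
$z_b,z_{2b},z_{-b}$ alone of degree at most $3N$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a nonzero polynomial of least total degree vanishing at
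$\lambda=(\lambda_e)_{e\in E_0}$. Give its $e$-th variable the weight $e$. By
Lemma~\ref{lambda} we may take $\Phi$ homogeneous of some weight $w$. As $K$ is
perfect, minimality shows that $\Phi$ has a nonzero partial derivative, and
then that the series $\xi_e=(\partial_e\Phi)(\lambda)$ are not all zero. Note
that $\xi_e$ has weight $w-e$. Differentiating $\Phi(\lambda)=0$ twice gives
$$\sum_e\xi_e\,\partial_a\partial_{a'}\lambda_e
=-\sum_{e,e'}(\partial_e\partial_{e'}\Phi)(\lambda)\,
\partial_a\lambda_e\,\partial_{a'}\lambda_{e'}.$$
So the left side, as a matrix indexed by pairs of directions $a,a'$, has rank
at most~$n$.

Take the variables other than $z_b,z_{2b},z_{-b}$ one at a time. For each,
divide the vector $(\xi_e)$ by the highest possible power of that variable,
and then set the variable to zero everywhere. The minors of size $n+1$ remain
zero. We end with a nonzero vector $(\xi_e)$ over $K[[z_b,z_{2b},z_{-b}]]$,
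with $\xi_e$ of weight $w'-e$ for some $w'$, such that
$$H=\sum_e\xi_eH_e\quad\text{has rank at most }n.$$
Here $H_e$ is the matrix $(\partial_a\partial_{a'}\lambda_e)$ with the other
variables set to zero. All weights in this ring lie in $\ZZ b$. So the $e$ with
$\xi_e\ne0$ lie in one coset of $E\cap\ZZ b$, and there are at most $n/r$ of
them.

Let $v$ be the discrete valuation given by the order of a power series, and
$\mathcal O$ its valuation ring in the fraction field. Choose $e_b$ with
$v(\xi_{e_b})$ least. Dividing by $\xi_{e_b}$, we may assume that
$\xi_{e_b}=1$ and that all $\xi_e$ lie in $\mathcal O$. Call an entry of $H$ or
of $H_e$ \emph{low} if its valuation is at most $3N$. Comparing weights,
\begin{equation}\label{low}
H_e(a,a')\text{ is low}\ \Longrightarrow\ e-a-a'=ib
\text{ for some }|i|\le6N.
\end{equation}
Thus each row of $H$ has at most $(12N+1)n/r$ low entries.

The rows of $H$ generate a free $\mathcal O$-module of rank at most $n$. By
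Nakayama's lemma, it is generated by at most $n$ of the rows. A column which
has a low entry must have one in one of these rows. Hence the set $X_b$ of such
columns has at most $(12N+1)n^2/r$ elements.

Let $a,a'$ be as in the statement. Since $H$ is symmetric, $H(a,a')$ is not
low. If $H_e(a,a')$ were low for some $e\ne e_b$, then \eqref{low} would give
$(i-l)b=e-e_b\in E\setminus\{0\}$. Then $i-l$ would be a nonzero multiple of
$r$, whereas $|i-l|\le6N+1<r$. So none of these entries is low, and therefore
neither is $H_{e_b}(a,a')$.
\end{proof}

We also need to know that the condition $\Psi\ne0$ is usually satisfied.

\begin{lemma}\label{zeros}
Let $\psi_1,\dots,\psi_k:G\to K^\times$ be characters such that
$\psi_i/\psi_j$ has order at least $T$ for $i\ne j$. A nontrivial linear
combination $\psi$ of them vanishes on a proportion at most $\beta_k$ of $G$,
where $\beta_1=0$ and $\beta_k=(\beta_{k-1}+1/T)^{1/2}$. For fixed $k$, this
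bound tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Renumber so that $\psi_2$
occurs in $\psi$. Let $X$ be the zero set of $\psi$, and $\beta=|X|/|G|$. For
all but a proportion $1/T$ of the $c\in G$ we have $\psi_1(c)\ne\psi_2(c)$. For
these $c$, the function $a\mapsto\psi(a+c)-\psi_1(c)\psi(a)$ is a nontrivial
combination of $\psi_2,\dots,\psi_k$ vanishing on $X\cap(X-c)$. The average of
$|X\cap(X-c)|/|G|$ over all $c$ is $\beta^2$. Hence
$\beta^2\le\beta_{k-1}+1/T$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $n$ and every infinite
field $K$ with $\Char K\nmid n$, every non-central multilinear polynomial $p$
on $M_n(K)$ satisfies $\dim\Image p\ge n^2-C$.
\end{theorem}

\begin{proof}
Let $R>6N+1$ be a large integer. We show that $C=3R^3$ works. The claim is
trivial for $n\le4$, and follows from Lemma~\ref{lambda} for $5\le n<R^3$, so
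assume that $n\ge R^3$. Let
$$E_0=\{e\in E:\ ke\ne ig\text{ whenever }1\le k\le R\text{ and }|i|\le R\}.$$
Each equation $ke=ig$ has at most $k$ solutions in $E$, so $|E_0|\ge n-3R^3$.
By Lemma~\ref{lambda}, it suffices to show that the $\lambda_e$, $e\in E_0$,
are algebraically independent. Suppose that they are not.

Say that a statement holds for \emph{almost all} $(a,b)\in G^2$ if the
proportion of exceptions is bounded by a function of $R$ alone which tends to
$0$ as $R\to\infty$. We may combine a bounded number of such statements, and
compose them with maps $G^2\to G^2$ whose fibers have at most four elements.
Put
$$f(a,b)=1\ \text{ if }a\succ b,\qquad f(a,b)=-1\ \text{ otherwise}.$$

\emph{Step 1: two inequalities.}
Call $b$ good if $\chi(b)$ has order greater than $R$. The proportion of other
$b$ is at most $R^2/n\le1/R$. For good $b$ let $e_b\in E_0$ be given by
Lemma~\ref{hessian}, and for the other $b$ put $e_b=0$.

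For good $b$, the equations $\omega(a,b)=1$ and $\chi(a+b)=1$ each hold for a
proportion at most $1/R$ of the $a$. So Lemma~\ref{mutual} gives
\begin{equation}\label{A}
f(a,b)+f(b,a)\le0\qquad\text{for almost all }(a,b).
\end{equation}
We claim that, for each of the three pairs $(d,l)$,
\begin{equation}\label{B}
f(a,db)+f(e_b-a-lb,-b)\ge0\qquad\text{for almost all }(a,b).
\end{equation}
Fix a good $b$, and apply Proposition~\ref{four} with $e=e_b$. The polynomial
$\Psi$ does not depend on $a$. The conditions \eqref{nonres} and $a\ne a'$
exclude at most $4N+5$ values of $\chi(a)$. The hypothesis on $\lambda_e$ then
holds for $a\notin X_b$, and $|X_b|/|G|\le(12N+1)/R$. Finally,
$\Psi(\gamma,\theta,\delta)$ is, as a function of $a$, a nontrivial combination
of the characters
$$\gamma^i\theta^j\delta^k=\omega(ig-jb+ke_b,\,a),\qquad0\le i,j,k\le N.$$
Suppose that $ig-jb+ke_b=0$ with $|i|,|j|,|k|\le R$. Applying $\chi$ gives
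$j=0$. Then $k=0$ since $e_b\in E_0$, and $i=0$ since $n>R$. So the quotient of
any two of these characters has order greater than $R/N$, and
Lemma~\ref{zeros} applies. This proves \eqref{B}.

\emph{Step 2: equality.}
The map $(a,b)\mapsto(e_b-a-lb,-b)$ is a bijection of $G^2$. So the left side
of \eqref{A}, and that of \eqref{B} with $d=1$, have the same mean, namely
twice the mean of $f$. Both take values in $\{-2,0,2\}$, so both vanish for
almost all $(a,b)$. All relations below are understood to hold for almost all
$(a,b)$. We have obtained
\begin{gather}
f(b,a)=-f(a,b),\label{skew}\\
f(a,b)=-f(e_b-a,-b)=-f(e_b-a-b,-b).\label{refl}
\end{gather}

\emph{Step 3: symmetries.}
Replacing $a$ by $a+b$ in the first equality of \eqref{refl}, and comparing
with the second, gives $f(a+b,b)=f(a,b)$. By \eqref{skew}, also
$f(a,a+b)=f(a,b)$. These two substitutions generate $\mathrm{SL}_2(\ZZ)$, so
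$$f(-a,-b)=f(b,-a)=f(a,b).$$
Together with \eqref{skew} and \eqref{refl}, this yields
\begin{equation}\label{flip}
f(-a,b)=-f(a,b),\qquad f(a-e_b,b)=-f(a,b).
\end{equation}
Next, \eqref{B} with $(d,l)=(2,0)$ and \eqref{refl} give $f(a,2b)\ge f(a,b)$.
By \eqref{flip}, replacing $a$ by $-a$ reverses this inequality. Hence
$f(a,2b)=f(a,b)$, and then $f(2a,b)=f(a,b)$ by \eqref{skew}. Combining this
with the second relation of \eqref{flip}, we get
$$f(a,b)=f(2a,b)=f(2a-2e_b,b)=f(a-e_b,b)=-f(a,b).$$
Once $R$ exceeds an absolute constant, this holds for at least one pair
$(a,b)$. That is impossible, since $f=\pm1$.
\end{proof}

\section{Open problems}

Some $e$ must be left out of $E_0$, since $\lambda_{-g}=\tr(Y)/n$ vanishes when
$p$ is a commutator. More generally, if $e=Mg$ for a fixed integer $M$, then
$\delta\tau^i=(\gamma q^i)^M$, and the poles in \eqref{mu} disappear. So our
argument does not exclude relations among the traces of the first few powers
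of $p$.

\begin{prm}
Does Theorem~\ref{main} hold with $C=1$? In particular, can $\tr(p^2)$ vanish
identically on $M_n(\mathbb C)$ for a non-central multilinear $p$
(cf.~\cite{Sp})?
\end{prm}

\begin{prm}
Does Theorem~\ref{main} remain true when $\Char K$ divides $n$? In that case
the Weyl basis is not available.
\end{prm}

\end{document}
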